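\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bo}{\mathring{B}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\begin{document}

\title{\normalsize\bf THE GODDARD--MONTIEL THEOREM IN ARBITRARY CODIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that every closed spacelike $m$-submanifold with parallel mean
curvature in the pseudo-sphere $\mathbb{S}^{m+n}_n$, $m\geq2$, is a round sphere.
This is the compact case of Goddard's conjecture in all codimensions. It is
due to Montiel for $n=1$ and to Aiyama when the normal bundle is flat.
More generally, we consider a warped product
$(\Sigma_1^m\times\Sigma_2^n,\ \phi^2g_1-g_2)$ that satisfies a null convergence
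condition and has nonnegative curvature on totally null 2-planes. We show that its
closed spacelike $m$-submanifolds with parallel mean curvature are totally
umbilical. The second curvature condition is void for hypersurfaces, but it
cannot be omitted when $n\geq 2$ and $m\geq4$, even for metrics arbitrarily close to that of the
pseudo-sphere. We also show that hyperbolic caps and flat balls are the only compact spacelike
$m$-submanifolds of $\R^{m+n}_n$ with parallel mean curvature bounded by a round sphere.
\end{abstract}

\section{Introduction and statement of main results}

By the Calabi--Bernstein theorem, complete maximal spacelike hypersurfaces of
Minkowski space are hyperplanes. Goddard \cite{go} proposed a counterpart in
positive curvature: complete spacelike hypersurfaces of constant mean curvature in
de Sitter space should be totally umbilical. Akutagawa \cite{ak} proved this for
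small mean curvature, and hyperbolic cylinders show that it fails in general.
Montiel \cite{m1} proved the conjecture for all closed (compact, boundaryless) hypersurfaces.
Al\'{\i}as, Romero and S\'anchez \cite{ars} and Montiel \cite{m2} then obtained uniqueness theorems for closed
hypersurfaces in generalized Robertson--Walker spacetimes. The natural
hypothesis there is the null convergence condition.

In codimension $n$ the role of de Sitter space is played by the pseudo-sphere
\[
\mathbb{S}^{m+n}_n=\{(X,y)\in\R^{m+1}\times\R^n:\ |X|^2-|y|^2=1\},
\]
with the metric $|dX|^2-|dy|^2$. Constant mean curvature is replaced by the condition that the
mean curvature vector $H=\mathrm{trace}\,B$ be parallel in the normal bundle,
where $B$ is the second fundamental form.
Ishihara \cite{is} settled the case $H=0$. Cheng \cite{ch} proved umbilicity of complete
submanifolds when $|H|^2<4(m-1)$, or $m=2$ and $|H|\leq2$.
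Aiyama \cite{ai} proved it for closed submanifolds that have flat normal bundle
or nonnegative sectional curvature. For other results under additional hypotheses see
\cite{ar}, and see the introduction of \cite{ab} for recent work in which the normal bundle is
assumed flat. To our knowledge the general closed case has remained open. We show that no additional
hypothesis is needed. Throughout, $m\geq2$, $n\geq 1$, and manifolds are connected.

\begin{Theorem}
Let $M$ be a closed $m$-dimensional spacelike submanifold immersed in
$\mathbb{S}^{m+n}_n$ with parallel mean curvature. Then $M$ is a totally umbilical round sphere,
the intersection of $\mathbb{S}^{m+n}_n$ with a spacelike affine $(m+1)$-plane.
\end{Theorem}

This is a case of a theorem on warped products. Let $(\Sigma_1^m,g_1)$ and
$(\Sigma_2^n,g_2)$ be Riemannian manifolds, with $\Sigma_1$ complete and with sectional curvatures $K_1$, $K_2$.
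Given a smooth function $\phi>0$ on $\Sigma_2$, set
\[
N=\Sigma_1\times\Sigma_2,\qquad \bar g=\phi^2g_1-g_2 .
\]
The \emph{slices} $\Sigma_1\times\{y\}$ are totally umbilical and have parallel mean
curvature. Any $m$-dimensional spacelike submanifold $M$ is locally the graph of a map
$f:\Sigma_1\to\Sigma_2$. Its \emph{hyperbolic angle} $\theta$ is given by
\[
\cosh\theta=\big[\det\nolimits_{g_1}(g_1-\phi^{-2}f^*g_2)\big]^{-1/2}.
\]
At a point of $N$ we consider the two conditions
\begin{align}
&\mathrm{Ricci}_1(u,u)\geq(m-1)\big(\phi\,\Hess\phi(b,b)-|d\phi|^2\big),\tag{C1}\\
&K_1(P)\geq\phi^2K_2(b\wedge b')+\phi\,\Hess\phi(b,b)+\phi\,\Hess\phi(b',b')-|d\phi|^2.\tag{C2}
\end{align}
They are required for all $g_1$-unit vectors $u$ and all 2-planes $P$ tangent to $\Sigma_1$,
for all unit vectors $b$ tangent to $\Sigma_2$ in (C1), and for all orthonormal pairs $b,b'$ in (C2).
The Hessian and the norm are those of $g_2$.

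For $n=1$, (C1) is the null convergence condition and (C2) is void.
In general, (C2) says that the curvature of $N$ is nonnegative on the 2-planes on
which $\bar g$ vanishes identically. For $\phi=1$ the conditions read
$\mathrm{Ricci}_1\geq0$ and $K_1\geq K_2$. These are the hypotheses under which Li and Salavessa
\cite{ls} extended a theorem of Albujer and Al\'{\i}as \cite{aa} to products of any dimension and
index.

\begin{Theorem}
Let $M$ be a complete $m$-dimensional spacelike submanifold immersed in $N$ with
parallel mean curvature, such that {\rm(C1)} and {\rm(C2)} hold along $M$.
Suppose that $M$ is closed or, more generally, that its geodesic balls $M_R$ about some point satisfy
\begin{equation}\label{growth}
\liminf_{R\to\infty}R^{-2}\int_{M_R}\phi\cosh\theta<\infty .
\end{equation}
Then:\\[1mm]
$(i)$~ $M$ is totally umbilical.\\[1mm]
$(ii)$~ If {\rm(C1)} is strict at some point of $M$, for all $u$ and $b$, then $M$ is a slice.
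\end{Theorem}

\noindent
The hyperbolic cylinders show that some restriction on noncompact $M$ is necessary. We do not
classify the submanifolds that violate (\ref{growth}).

One might expect (C1) to suffice, as it does for hypersurfaces. Our next result shows that it does not.
We realize hyperbolic space $\mathbb{H}^n$ as $\R^n$ with
\begin{equation}\label{hyp}
\phi=\sqrt{1+|y|^2},\qquad g_2=|dy|^2-d\phi^2 .
\end{equation}
For these data, (C1) and (C2) become $\mathrm{Ricci}_1\geq(m-1)g_1$ and $K_1\geq1$. If $\Sigma_1$ is the unit sphere $S^m$, then
$N$ is the pseudo-sphere.

\begin{Theorem}
Let $m\geq4$ and $n\geq2$. There are metrics $g_1$ on $S^m$, arbitrarily
$C^\infty$-close to the unit round metric and with $\mathrm{Ricci}_1>(m-1)g_1$, such that
$(S^m\times\mathbb{H}^n,\ \phi^2g_1-g_2)$ contains a closed maximal spacelike
$m$-submanifold that is not totally umbilical.
\end{Theorem}

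Our method also applies to submanifolds with boundary. The following statement is due to
Al\'{\i}as, L\'opez and Pastor \cite{alp,ap} for $n=1$. By a hyperbolic cap we mean a geodesic ball of a
hyperboloid in a Lorentzian affine $(m+1)$-plane.

\begin{Proposition}
Let $M$ be a compact $m$-dimensional spacelike submanifold immersed in the pseudo-Euclidean space $\R^{m+n}_n$ with
parallel mean curvature. If $\partial M$ is mapped diffeomorphically onto a round
$(m-1)$-sphere in a spacelike $m$-plane, then $M$ is a flat ball or a hyperbolic cap.
\end{Proposition}

The proofs combine two known ideas. Montiel \cite{m1,m2} takes the divergence of the traceless shape
operator applied to the tangential part of a closed conformal vector field.
Jost and Xin \cite{jx} and Li and Salavessa \cite{ls} compute the Laplacian of the hyperbolic angle in higher
codimension, where the spacelike condition absorbs the terms coming from the normal curvature.
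In a warped product that Laplacian contains a term in $H$ that has no sign. We use instead a vector field
which is not a gradient in general, and whose divergence does not involve $H$ undifferentiated
(Proposition 6).

Section 2 derives this divergence formula. Theorems 1 and 2 and Proposition 4 are proved in Section 3, and
Theorem 3 in Section 4.

\section{Spacelike submanifolds in pseudo-Riemannian warped products}

Let $F:M\to N$ be a spacelike immersion of an $m$-manifold, with induced metric $g$ and normal bundle $NM$.
The metric $\bar g$ is negative definite on $NM$. For normal vectors we write
\[
\xi\cdot\eta=-\bar g(\xi,\eta),\qquad |\xi|^2=\xi\cdot\xi .
\]
Define $S_\xi$ by $g(S_\xi X,Y)=B(X,Y)\cdot\xi$. The connections of $N$, $M$ and $NM$ are then related by
\[
\overline\nabla_XY=\nabla_XY+B(X,Y),\qquad
\overline\nabla_X\xi=S_\xi X+\nabla^\perp_X\xi .
\]
Set $\Bo=B-\frac1m gH$. Our conventions for curvature are
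$\bar R(X,Y)=[\overline\nabla_X,\overline\nabla_Y]-\overline\nabla_{[X,Y]}$ and
$\bar R(X,Y,Z,W)=\bar g(\bar R(Z,W)Y,X)$.

Let $\mathcal H$ and $\mathcal V$ be the distributions tangent to $\Sigma_1$ and $\Sigma_2$, and let
$\mathbf n\in\mathcal V$ be the $g_2$-gradient of $\ln\phi$. We use the standard formulas for warped products
\cite[Chapter 7]{on}. If $V$ is a section of $\mathcal H$, then
\begin{equation}\label{conn}
\overline\nabla_XV-\bar g(X,V)\,\mathbf n\in\mathcal H\qquad\mbox{for every }X\in TN.
\end{equation}
If $a,a'\in\mathcal H$ are $\bar g$-orthonormal and $b,b'\in\mathcal V$ are $g_2$-orthonormal, then
\begin{equation}\label{curv}
\begin{aligned}
&\bar R(a,a',a,a')=\phi^{-2}\big(K_1(a\wedge a')+|d\phi|^2\big),\\
&\bar R(b,b',b,b')=-K_2(b\wedge b').
\end{aligned}
\end{equation}
For arbitrary $a,a'\in\mathcal H$ and $b,b'\in\mathcal V$,
\begin{equation}\label{curv2}
\bar R(b,a,b',a')=-\phi^{-1}\Hess\phi(b,b')\,\bar g(a,a'),\qquad \bar R(a,a',b,b')=0 .
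\end{equation}
The components of $\bar R$ with an odd number of entries in $\mathcal V$ vanish.

Since $\mathcal H$ is spacelike and $NM$ is timelike, $TN=\mathcal H\oplus NM$ along $M$.
Let $\Pi$ be the projection onto $NM$ with kernel $\mathcal H$, and put
\[
\Lambda=\Pi|_{TM}:TM\to NM,\qquad \mu=\Pi\,\mathbf n,\qquad w=\phi\cosh\theta .
\]
These objects are smooth and globally defined on $M$.

At a given point, the singular value decomposition of $df$ gives a
$\bar g$-orthonormal basis $a_i$ of $\mathcal H$, a $g_2$-orthonormal basis $b_\alpha$ of $\mathcal V$, and numbers
$1>\lambda_1\geq\dots\geq\lambda_m\geq0$, such that the vectors $a_i+\lambda_ib_i$ span $TM$.
If $i>n$ we understand $\lambda_i=0$ and $b_i=0$. With $c_i=(1-\lambda_i^2)^{-1/2}$, let
\[
e_i=c_i(a_i+\lambda_ib_i),\qquad \nu_i=c_i(b_i+\lambda_ia_i),\qquad i=1,\dots,m,
\]
and let $\nu_\alpha=b_\alpha$ for $m<\alpha\leq n$. Then $e_1,\dots,e_m$ and $\nu_1,\dots,\nu_n$ are orthonormal bases of $TM$ and $NM$.
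As $e_i-\lambda_i\nu_i$ and $b_i-\nu_i/c_i$ lie in $\mathcal H$, we have
\begin{equation}\label{svd}
\Lambda e_i=\lambda_i\nu_i,\qquad \Pi b_i=\nu_i/c_i,\qquad
\cosh\theta=\det(I-\Lambda^*\Lambda)^{-1/2}.
\end{equation}

\begin{Lemma}
For all $X,Y\in TM$,
\begin{align}
&(\nabla_X\Lambda)Y=B(X,Y)-\Lambda S_{\Lambda Y}X-g(X,Y)\mu,\label{ric}\\
&X(\ln w)=\sum_iB(X,e_i)\cdot\Lambda e_i .\label{dw}
\end{align}
\end{Lemma}

\noindent{\bf Proof.}
Extend $Y$ so that $\nabla Y=0$ at the point. The field $V=Y-\Lambda Y$ is a section of $\mathcal H$, and
\[
\overline\nabla_XV=B(X,Y)-(\nabla_X\Lambda)Y-S_{\Lambda Y}X .
\]
By (\ref{conn}), $\Pi\overline\nabla_XV=\bar g(X,V)\mu=g(X,Y)\mu$. This gives (\ref{ric}).

By (\ref{svd}),
$e_k(\ln\cosh\theta)=\sum_ic_i^2\,\Lambda e_i\cdot(\nabla_{e_k}\Lambda)e_i$. We insert (\ref{ric}) and use
\[
\Lambda e_i\cdot\Lambda S_{\Lambda e_i}e_k=\lambda_i^2\,B(e_k,e_i)\cdot\Lambda e_i
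\]
to get
\[
e_k(\ln\cosh\theta)=\sum_iB(e_k,e_i)\cdot\Lambda e_i-c_k^2\,\Lambda e_k\cdot\mu .
\]
Finally $c_k^2\,\Lambda e_k\cdot\mu=c_k\lambda_k\,g_2(\mathbf n,b_k)=e_k(\ln\phi)$, which proves (\ref{dw}).
\qed\\[3mm]
We define a 1-form $\zeta$ and a vector field $Z$ on $M$ by
\[
\zeta(X)=\sum_i\Bo(X,e_i)\cdot\Lambda e_i,\qquad g(Z,X)=w\,\zeta(X).
\]
Neither depends on the orthonormal basis. We write $\Bo_{ij}=\Bo(e_i,e_j)$ and $\zeta_k=\zeta(e_k)$.

\begin{Proposition}
On every $m$-dimensional spacelike submanifold of $N$,
\begin{equation}\label{div}
\begin{aligned}
\frac{\dv Z}{w}={}&|\Bo|^2+|\zeta|^2-\sum_{i,j,k}(\Bo_{jk}\cdot\Lambda e_i)(\Bo_{ik}\cdot\Lambda e_j)\\
&+\mathcal R+\frac{m-1}{m}\sum_i\nabla^\perp_{e_i}H\cdot\Lambda e_i .
\end{aligned}
\end{equation}
Here, with $t_i=\lambda_i^2/(1-\lambda_i^2)$,
\begin{equation}\label{R}
\mathcal R=\sum_{i}t_i\sum_{j\neq i}(s_{ij}-p_i)+\sum_{i\neq j}t_it_j\,(s_{ij}-p_i-p_j-q_{ij}),
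\end{equation}
where $s_{ij}=\phi^{-2}(K_1(a_i\wedge a_j)+|d\phi|^2)$, $p_i=\phi^{-1}\Hess\phi(b_i,b_i)$ and
$q_{ij}=K_2(b_i\wedge b_j)$. (We put $q_{ij}=0$ if $i>n$ or $j>n$.)
\end{Proposition}

\noindent{\bf Proof.}
We have
\begin{equation}\label{three}
\frac{\dv Z}{w}=\sum_ke_k(\ln w)\,\zeta_k+\sum_{i,k}\Bo_{ik}\cdot(\nabla_{e_k}\Lambda)e_i
+\sum_{i,k}(\nabla_{e_k}\Bo)(e_k,e_i)\cdot\Lambda e_i .
\end{equation}
By (\ref{dw}), the first sum equals
\[
|\zeta|^2+\frac1m\sum_k(H\cdot\Lambda e_k)\,\zeta_k .
\]
In the second sum we insert (\ref{ric}). The term with $\mu$ drops out because $\Bo$ is traceless, and there remains
\begin{align*}
&|\Bo|^2-\sum_{i,j,k}(B(e_j,e_k)\cdot\Lambda e_i)(\Bo_{ik}\cdot\Lambda e_j)\\
&\qquad=|\Bo|^2-\sum_{i,j,k}(\Bo_{jk}\cdot\Lambda e_i)(\Bo_{ik}\cdot\Lambda e_j)
-\frac1m\sum_i(H\cdot\Lambda e_i)\,\zeta_i .
\end{align*}
The two terms that contain $H$ cancel.

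By the Codazzi equation,
\[
\sum_k(\nabla_{e_k}\Bo)(e_k,e_i)=\frac{m-1}{m}\nabla^\perp_{e_i}H+\sum_j(\bar R(e_j,e_i)e_j)^\perp .
\]
Hence the third sum in (\ref{three}) is the last term of (\ref{div}) plus
\[
\mathcal R=\sum_{i\neq j}\lambda_i\,\bar R(\nu_i,e_j,e_i,e_j).
\]
For $i\neq j$, (\ref{curv}) and (\ref{curv2}) give
\[
\bar R(\nu_i,e_j,e_i,e_j)=\lambda_ic_i^2c_j^2\big(s_{ij}-p_i-\lambda_j^2(p_j+q_{ij})\big).
\]
Since $\lambda_j^2c_j^2=t_j$ and $c_j^2=1+t_j$, we obtain (\ref{R}).
\qed\\[3mm]
Condition (C1) gives $\sum_{j\neq i}(s_{ij}-p_i)\geq0$ for $i\leq n$, and (C2) gives
$s_{ij}-p_i-p_j-q_{ij}\geq0$ for distinct $i,j\leq n$. As $t_i=0$ for $i>n$, the two conditions imply $\mathcal R\geq0$.

The triple sum in (\ref{div}) is estimated as in \cite{jx,ls}. By the Cauchy--Schwarz inequality,
\[
\sum_{i,j,k}(\Bo_{jk}\cdot\Lambda e_i)(\Bo_{ik}\cdot\Lambda e_j)
\leq\sum_{i,j,k}(\Bo_{jk}\cdot\Lambda e_i)^2\leq\lambda_1^2|\Bo|^2 .
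\]
Therefore, if $H$ is parallel,
\begin{equation}\label{main}
\dv Z\ \geq\ \frac{|Z|^2}{w}+w\,(1-\lambda_1^2)\,|\Bo|^2+w\,\mathcal R .
\end{equation}

\section{Proof of the uniqueness results}

{\bf Proof of Theorem 2.}
$(i)$ All three terms on the right of (\ref{main}) are nonnegative. If $M$ is closed, the divergence theorem shows that they vanish.

In general, let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $M_{R/2}$ and to $0$ outside $M_R$, with
$|\nabla\chi|\leq2/R$. Then
\begin{align*}
\int_M\chi^2\frac{|Z|^2}{w}&\leq\int_M\chi^2\,\dv Z\leq2\int_M\chi\,|Z|\,|\nabla\chi|\\
&\leq4\Big(\int_{M_R\setminus M_{R/2}}\chi^2\frac{|Z|^2}{w}\Big)^{1/2}\Big(R^{-2}\int_{M_R}w\Big)^{1/2}.
\end{align*}
By (\ref{growth}), the last factor is bounded along some sequence $R\to\infty$. It follows first that $|Z|^2/w$ is integrable, and then that the
right side tends to zero along the sequence. Thus $\dv Z=0$.

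In both cases $\Bo=0$, because $\lambda_1<1$ at each point, and $\mathcal R=0$.

$(ii)$ Suppose that (C1) is strict at $F(p)$. It is then strict nearby, so $\mathcal R=0$ and (\ref{R}) give
$\Lambda=0$ near $p$. Hence a neighbourhood of $p$ is mapped into a slice.

Both $M$ and this slice are complete and totally umbilical with parallel mean curvature.
Along a unit speed geodesic $c$ of either of them, $\eta=H/m$ satisfies
\[
\overline\nabla_{c'}c'=\eta,\qquad \overline\nabla_{c'}\eta=-\bar g(\eta,\eta)\,c' .
\]
The initial data at $F(p)$ are the same for the two submanifolds. So their geodesics from this point coincide, and
$F(M)$ is the slice.
\qed\\[4mm]
{\bf Proof of Theorem 1.}
With the data (\ref{hyp}), the map $(x,y)\mapsto(\phi(y)\,x,\,y)$ is an isometry from
$(S^m\times\mathbb{H}^n,\ \phi^2g_{S^m}-g_2)$ onto $\mathbb{S}^{m+n}_n$. Here
\[
K_1=1,\qquad K_2=-1,\qquad \Hess\phi=\phi\,g_2,\qquad |d\phi|^2=\phi^2-1 .
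\]
So (C1) and (C2) hold with equality, and $M$ is totally umbilical by Theorem 2.

The projection of $M$ to $S^m$ is a local diffeomorphism, hence a covering, hence a diffeomorphism.
As a submanifold of $\R^{m+1}\times\R^n$, $M$ has second fundamental form $g\,\eta$, where $\eta=H/m-F$.
This vector has constant squared length $\kappa=1-|H|^2/m^2$ and satisfies $d\eta=-\kappa\,dF$.
By the Gauss equation $M$ has constant curvature $\kappa$. As $M$ is diffeomorphic to $S^m$, we must have $\kappa>0$.

It follows that the point $o=F+\eta/\kappa$ and the spacelike subspace $E=dF(TM)\oplus\R\eta$ are constant. Thus $F$ maps $M$
isometrically onto the sphere with centre $o$ and radius $\kappa^{-1/2}$ in $o+E$. Since $o$ is normal to $M$ and orthogonal to $\eta$, it is orthogonal to $E$.
So this sphere is $(o+E)\cap\mathbb{S}^{m+n}_n$.
\qed\\[4mm]
{\bf Proof of Proposition 4.}
Write $\R^{m+n}_n=\R^m\times\R^n$, so that $F(\partial M)$ bounds the ball $D$ of radius $r$ about the origin of
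$\R^m\times\{0\}$. Now $\phi=1$, $\mu=0$ and $\mathcal R=0$.

The projection of $M$ to $\R^m$ is a local diffeomorphism, so its norm has no interior maximum.
It therefore maps the interior of $M$ into the interior of $D$, and is a covering of $D$. Hence it is a diffeomorphism onto $D$. Its Jacobian is
$w=\cosh\theta$, so $\int_Mw=\mathrm{Vol}(D)=\frac rm\mathrm{Vol}(\partial M)$.

On $\partial M$, let $e$ be the outward unit conormal and let $a=F/r$. The map $\Lambda$ vanishes on $T\partial M$, and
$e=\cosh\theta\,a+\sinh\theta\,b$ for a unit $b\in\mathcal V$. Put $\nu=\cosh\theta\,b+\sinh\theta\,a$ and
\[
\sigma=w\,\Lambda e=\sinh\theta\,\nu .
\]
As $a=\cosh\theta\,e-\sinh\theta\,\nu$, every unit vector $T$ tangent to $\partial M$ satisfies
$B(T,T)=-a^\perp/r=\sigma/r$. Since $\Bo$ is traceless,
\begin{equation}\label{bdry}
g(Z,e)=\Bo(e,e)\cdot\sigma=-\frac{m-1}{r}\Big(\sigma-\frac rmH\Big)\cdot\sigma .
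\end{equation}

Next, (\ref{ric}), (\ref{dw}) and $\nabla^\perp H=0$ give
\[
\dv(w\,\Lambda^*H)=w\sum_k\big(e_k(\ln w)\,\Lambda e_k+(\nabla_{e_k}\Lambda)e_k\big)\cdot H=w\,|H|^2 ,
\]
because $\sum_k\Lambda S_{\Lambda e_k}e_k=\sum_ke_k(\ln w)\Lambda e_k$.
Integrating over $M$, we find $\int_{\partial M}(\sigma-\frac rmH)\cdot H=0$. Together with (\ref{main}) and (\ref{bdry}), this yields
\[
\int_Mw\,(1-\lambda_1^2)\,|\Bo|^2\leq\int_{\partial M}g(Z,e)
=-\frac{m-1}{r}\int_{\partial M}\Big|\sigma-\frac rmH\Big|^2\leq0 .
\]
So $B=g\,\eta$, where $\eta=H/m$ satisfies $d\eta=|\eta|^2dF$.

If $\eta=0$, then $F(M)=D$. Otherwise the point $F-\eta/|\eta|^2$ and the Lorentzian subspace $dF(TM)\oplus\R\eta$ are constant.
Then $F(M)$ is the part of a hyperboloid that lies over $D$, which is a hyperbolic cap.
\qed

\section{Failure of uniqueness under the null convergence condition}

In this section $m\geq4$ and $k=m-2$. Write the points of $S^m\subset\R^2\times\R^{k+1}$ as
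\[
x=(x',x'')=(\cos t\,e^{i\psi},\ \sin t\,\omega),\qquad 0\leq t\leq\pi/2,\quad \omega\in S^k,
\]
and put $z=|x'|^2=\cos^2t$. The round metric is $g^0=dt^2+\cos^2t\,d\psi^2+\sin^2t\,d\omega^2$. With $\gamma=5/4$, let
\[
h=-g^0+\gamma\cos^4t\,d\psi^2+\frac\gamma k\sin^4t\,d\omega^2,\qquad g^\varepsilon=g^0+2\varepsilon h .
\]
The tensor $h$ is smooth, since $\cos^4t\,d\psi^2=|x'|^2|dx'|^2-\langle x',dx'\rangle^2$, and likewise for $x''$.
It is invariant under $G=O(2)\times O(k+1)$. The deformation is chosen to increase the Ricci curvature while it lengthens the circle $x''=0$.

\begin{Lemma}
For all small $\varepsilon>0$, $\mathrm{Ricci}(g^\varepsilon)>(m-1)g^\varepsilon$.
\end{Lemma}

\noindent{\bf Proof.}
A metric $dr^2+A(r)^2d\psi^2+D(r)^2d\omega^2$ has diagonal Ricci tensor. Its coordinate planes have sectional curvatures
$-A''/A$, $-D''/D$, $-A'D'/(AD)$ and $(1-D'^2)/D^2$. For $g^\varepsilon$ we have $dr=\sqrt{1-2\varepsilon}\,dt$ and, to first order in $\varepsilon$,
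\[
A=\cos t\,\big(1+\varepsilon(\gamma z-1)\big),\qquad
D=\sin t\,\big(1+\varepsilon(\tfrac\gamma k(1-z)-1)\big).
\]
The derivatives of the four curvatures at $\varepsilon=0$ are therefore
\begin{align*}
&\dot K_{t\psi}=2+\gamma(8z-6),&&\dot K_{t\omega}=2+\tfrac\gamma k(2-8z),\\
&\dot K_{\psi\omega}=2+2\gamma z+\tfrac{2\gamma}k(1-z),&&\dot K_{\omega\omega}=2-\tfrac\gamma k(2+4z).
\end{align*}
Put $\rho=2(m-1)-4\gamma$, so that $\rho\geq1$. The eigenvalues of the Ricci tensor with respect to $g^\varepsilon$ have derivatives
\begin{align*}
&\dot K_{t\psi}+k\dot K_{t\omega}=\rho,\\
&\dot K_{t\psi}+k\dot K_{\psi\omega}=\rho+(2k+6)\gamma z,\\
&\dot K_{t\omega}+\dot K_{\psi\omega}+(k-1)\dot K_{\omega\omega}=\rho+(2k+6)\tfrac\gamma k(1-z).
\end{align*}
Thus the smooth family of tensors $\mathrm{Ricci}(g^\varepsilon)-(m-1)g^\varepsilon$ vanishes at $\varepsilon=0$ and has derivative at least $g^0$ there.
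\qed\\[4mm]
{\bf Proof of Theorem 3.}
It suffices to take $n=2$, because $S^m\times\mathbb{H}^2$ is totally geodesic in $S^m\times\mathbb{H}^n$ when $\R^2\subset\R^n$ is a linear subspace.
Identify $S^m\times\mathbb{H}^2$ with $\mathbb{S}^{m+2}_2$ as in the proof of Theorem 1, and let
\[
\bar g^\varepsilon=\phi^2g^\varepsilon-g_2=\bar g^0+2\varepsilon\phi^2h .
\]
The group $G$ acts by isometries of every $\bar g^\varepsilon$, with $O(2)$ acting simultaneously on $x'$ and $y$. The boosts
\[
T_s(X',X'',y)=(\cosh s\,X'+\sinh s\,y,\ X'',\ \sinh s\,X'+\cosh s\,y)
\]
are isometries of $\bar g^0$ that commute with $G$. For $v:S^m\to\R^2$ set $F_v(x)=(\sqrt{1+|v|^2}\,x,\,v)$.
The maps $T_s\circ F_0$ are totally geodesic isometric embeddings of $(S^m,g^0)$ for the metric $\bar g^0$.
We perturb one of them by a Lyapunov--Schmidt reduction.

\smallskip
\emph{Step 1: first variation of the volume.}
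The derivative at $\varepsilon=0$ of the $\bar g^\varepsilon$-volume of $T_s\circ F_0$ is
\[
\beta(s)=\int_{S^m}\mathrm{trace}_{g^0}\,(T_s\circ F_0)^*(\phi^2h).
\]
Let $C=\cosh^2s$. At the point $T_sF_0(x)$ we have $\phi^2=1+(C-1)z$. The projection of this point to $S^m$ has coordinates
$(\hat t,\psi,\omega)$, where
\[
\cos^2\hat t=Cz/\phi^2,\qquad \sin^2\hat t=(1-z)/\phi^2,\qquad d\hat t=\sqrt C\,\phi^{-2}dt .
\]
Hence
\[
\beta(s)=\int_{S^m}\Big(-\frac C{\phi^2}-C-k+\gamma\,\frac{C^2z+1-z}{\phi^2}\Big).
\]
The derivative of the integrand with respect to $C$ at $C=1$ is $-2+(1+\gamma)z$. The mean value of $z$ is $2/(m+1)$, so
$\beta$ is strictly decreasing for small $s>0$. On the other hand, by dominated convergence,
\[
\beta(s)/C\to(\gamma-1)\mathrm{Vol}(S^m)>0\qquad\mbox{as }s\to\infty .
\]
We can therefore fix $0<s_0<s_*<s_1$ with
\begin{equation}\label{well}
\beta(s_*)<\min\{\beta(s_0),\beta(s_1)\}.
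\end{equation}

\emph{Step 2: reduction to one variable.}
Let $s\in[s_0,s_1]$, and let $\varepsilon$ and $v\in C^{2,1/2}$ be small. Then $T_s\circ F_v$ is spacelike for $\bar g^\varepsilon$.
Let $\mathcal E(\varepsilon,s,v)\in C^{0,1/2}$ be the $L^2(g^0)$-gradient, with respect to $v$, of its $\bar g^\varepsilon$-volume.
The map $\mathcal E$ is smooth, and it vanishes exactly when $T_s\circ F_v$ is maximal. If $v$ is $G$-equivariant, so is $\mathcal E(\varepsilon,s,v)$.

For $\varepsilon=0$ the volume has the expansion
$\mathrm{Vol}(S^m)+\frac12\int(m|v|^2-|\nabla v|^2)+\cdots$. Thus
\[
\mathcal E(0,s,0)=0,\qquad D_v\mathcal E(0,s,0)=\Delta+m .
\]
The kernel of $\Delta+m$ consists of the linear maps, and the only equivariant ones are the multiples of $x'$.
So $\Delta+m$ is an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$ on the equivariant maps that are $L^2$-orthogonal to $x'$.
By the implicit function theorem there is such a map $v(\varepsilon,s)$, smooth in $(\varepsilon,s)$, with
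\[
v(0,s)=0,\qquad \mathcal E(\varepsilon,s,v(\varepsilon,s))=\ell(\varepsilon,s)\,x',\qquad \ell(\varepsilon,s)\in\R .
\]

Let $\mathcal A(\varepsilon,s)$ be the $\bar g^\varepsilon$-volume of $T_s\circ F_{v(\varepsilon,s)}$. Since $v=0$ is a critical point when $\varepsilon=0$,
\[
\mathcal A(\varepsilon,s)=\mathrm{Vol}(S^m)+\varepsilon\beta(s)+O(\varepsilon^2)
\]
uniformly in $s$. By (\ref{well}), for small $\varepsilon>0$ the function $\mathcal A(\varepsilon,\cdot)$ has a minimum at some
$s\in(s_0,s_1)$.

For small $\tau$, the image of $T_\tau\circ F_{v(\varepsilon,s+\tau)}$ is the image of some $F_{v_\tau}$, and
$\partial_\tau v_\tau|_{\tau=0}=x'+O(\varepsilon)$. Consequently
\[
0=\partial_s\mathcal A(\varepsilon,s)=\ell(\varepsilon,s)\Big(\int_{S^m}|x'|^2+O(\varepsilon)\Big),
\]
and $\ell(\varepsilon,s)=0$. The image $M$ of $T_s\circ F_{v(\varepsilon,s)}$ is thus a closed maximal spacelike submanifold for $\bar g^\varepsilon$.
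It is smooth by elliptic regularity. As $s\geq s_0>0$, the coordinate $y$ does not vanish identically on $M$.
We take $g_1=g^\varepsilon$, which has the required Ricci curvature by Lemma 7.

\smallskip
\emph{Step 3: $M$ is not totally umbilical.}
Otherwise $M$ would be totally geodesic. On $\mathbb{H}^2$ we have $\Hess y^\alpha=y^\alpha g_2$ and $\mathbf n(y^\alpha)=y^\alpha$.
By (\ref{conn}), the Hessian of $y^\alpha$ on $N$ is $-y^\alpha\bar g$, whatever the metric $g_1$.
So $\nabla^2y^\alpha=-y^\alpha g$ on $M$.

Obata's theorem \cite{ob} states that a closed manifold with a nonzero solution of this equation is isometric to the unit sphere.
Hence $(M,g)=(S^m,g^0)$ and $y=Lx$ for a linear map $L$. The pull-back of $g_1$ to $M$ is then
\[
(1+|Lx|^2)^{-1}\big(g^0+(Lx)^*g_2\big).
\]
The same expression gives the pull-back of the round metric under the isometric embedding
$x\mapsto((I+L^*L)^{1/2}x,\,Lx)$ of $S^m$ into $\mathbb{S}^{m+2}_2$, followed by the projection to $S^m$.
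So $g_1$ would have constant curvature $1$, contrary to Lemma 7.
\qed\\[4mm]
These examples also bear on the products studied in \cite{ls}. The substitution $R=r\phi$, $Y=ry$ turns
$dr^2+r^2\bar g^\varepsilon$ into the product metric $(dR^2+R^2g^\varepsilon)-|dY|^2$.
The cone over $M$ is therefore a maximal graph of bounded hyperbolic angle that is not totally geodesic.
Its target is $\R^2$, and its base is a cone of nonnegative Ricci curvature, singular at the vertex.
It is a pseudo-Riemannian analogue of the minimal cones of Lawson and Osserman \cite{lo}.

\end{document}
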